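\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\eps}{\varepsilon}

\title{Stable Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study core stability in the multiagent knapsack problem when voters approve items and each item has one value for all its supporters. This is the usual model of approval-based participatory budgeting, and it includes cost utilities. The core can be empty in this model. Known constant-factor guarantees either credit each voter with an item that is not funded, or divide the entitlement of each coalition by at least $6.24$. We show that almost the full entitlement can be protected without any unfunded item. For every $\eps\in(0,1]$ we compute, in polynomial time, a knapsack such that no coalition can multiply the utilities of all its members by more than $O(1/\eps)$ using a $1/(1+\eps)$ fraction of its share of the budget. We prove that the order $1/\eps$ is optimal, regardless of running time. When every strict improvement counts, we lower the entitlement factor to $4$, and to $2$ for single-peaked additive utilities.
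\end{abstract}

\section{Introduction}

In the multiagent knapsack problem a group of voters selects items whose total cost must fit a common budget. Fluschnik, Skowron, Triphaus, and Wilker~\cite{FSTW} proposed two objectives that respect minorities. A \emph{diverse} knapsack maximizes the voters' total utility from their best selected items, and a \emph{fair} knapsack maximizes Nash welfare. They showed that both are hard to optimize. Both objectives stand in for a more basic requirement: each group of voters should be served about as well as it could serve itself with its share of the money. This requirement is the \emph{core}~\cite{FGM,ABC}.

The core is now known to be non-empty for approval-based committees~\cite{BGP}. It can be empty as soon as the approved items differ in value, for instance when the value of an item is its cost~\cite{Maly}. Three relaxations have been studied. One can divide the \emph{entitlement} of a coalition by a factor $\alpha$. One can require its members to improve by a \emph{utility factor} $\beta$. Finally, one can compare the deviation with the outcome plus one extra item, called an \emph{additament}.

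With an additament, no other relaxation is needed~\cite{Skowron}. However, the additament is never funded, and a single project may be worth far more to a voter than everything she receives. Without additaments, the best guarantee in the literature for items with costs is $\alpha=6.24$~\cite{SN}. So a coalition is protected only against deviations that use less than a sixth of its money. For general additive utilities a substantial loss is unavoidable: no $\alpha<2$ is possible, however large $\beta$ is (see Section~\ref{sec:related}).

We show that approval ballots behave differently, and we determine the order of the best trade-off between $\alpha$ and $\beta$. Our contributions are the following.
\begin{enumerate}[(1)]
\item For approval ballots with arbitrary costs and arbitrary item values, we compute a $(1+\eps,177/\eps)$-stable knapsack in time polynomial in the input size and $1/\eps$ (Theorem~\ref{thm:upper}). No additament is used.
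\item This is optimal up to the constant. For each positive integer $\beta$ and each $\alpha<1+1/(896\beta)$, some instance has no $(\alpha,\beta)$-stable knapsack (Theorem~\ref{thm:lower}). Thus the best entitlement factor is $1+\Theta(1/\beta)$.
\item For small $\beta$ we obtain better constants. A $\big((1+\beta^{-1/2})^2,\beta\big)$-stable knapsack always exists (Theorem~\ref{thm:four}). In particular, the $4$-approximate core is non-empty for cost utilities.
\item For single-peaked additive utilities, a $(1+1/\beta,\beta)$-stable knapsack always exists (Theorem~\ref{thm:sp}).
\end{enumerate}
Table~\ref{tab:results} gives an overview. The algorithm uses both objectives of~\cite{FSTW} in modified form. A step in the spirit of the diverse knapsack deals with items that are large compared with what a voter already has. A Nash-type objective deals with items that are small. The proofs of the first two results are self-contained.

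\begin{table}[t]
\centering
\caption{Bounds on the smallest entitlement factor $\alpha$ that can be guaranteed without additaments, for items with arbitrary costs.}
\label{tab:results}
\begin{tabular}{@{}lll@{}}
\toprule
Utilities & $\beta=1$ & $\beta\to\infty$\\
\midrule
Additive & between $2$ and $6.24$ \cite{JMW,SN} & between $2$ and $6.24$ \cite{JMW,SN}\\
Common-value & at most $4$ (Theorem~\ref{thm:four}) & $1+\Theta(1/\beta)$ (Theorems~\ref{thm:upper} and~\ref{thm:lower})\\
Single-peaked additive & at most $2$ (Theorem~\ref{thm:sp}) & at most $1+1/\beta$ (Theorem~\ref{thm:sp})\\
\bottomrule
\end{tabular}
\end{table}

\section{The Model}

An instance consists of a set $V$ of $n$ voters, a set $A$ of $m$ items with costs $c(a)>0$, and a budget $B>0$. Voter $i$ has a utility $u_i(a)\ge0$ for item $a$. Costs and utilities extend additively to sets. A \emph{knapsack} is a set $W\subseteq A$ with $c(W)\le B$. In statements about running time, all numbers are rational and written in binary.

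\begin{description}
\item[Common-value profiles.] Each item has a value $w(a)>0$ and each voter approves a set $A_i\subseteq A$. We have $u_i(a)=w(a)$ for $a\in A_i$, and $u_i(a)=0$ otherwise. The voters who approve $a$ are its \emph{supporters}. The choice $w=c$ gives cost utilities, and $w\equiv1$ gives cardinality utilities. Every additive satisfaction function in the sense of~\cite{BFLMP} has this form.
\item[Stable knapsack.] Let $\alpha,\beta\ge1$. A knapsack $W$ is \emph{$(\alpha,\beta)$-stable} if there is no non-empty $S\subseteq V$ and no $T\subseteq A$ with
\[
c(T)\le\frac{|S|}{\alpha n}\,B\qquad\text{and}\qquad u_i(T)>\beta\,u_i(W)\quad\text{for all }i\in S.
\]
The $(1,1)$-stable knapsacks form the core.
\end{description}

Maximizing Nash welfare does not give stability for any choice of the two factors.

\begin{example}
Fix $\alpha$, $\beta$, and $n\ge2$. The first voter approves one item, of cost $B$ and value $2^n$. Every other voter approves a private item of cost $B/(\alpha n)$ and value $1$. The fair knapsack of~\cite{FSTW} maximizes $\prod_i(1+u_i(W))$, so it contains only the expensive item. Every other voter can then deviate alone and raise her utility from $0$ to $1$.
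\end{example}

Once $\alpha$ is fixed, we rescale the costs so that $B=\alpha n$. A pair $(S,T)$ with $S\ne\emptyset$ then \emph{$\beta$-blocks} a set $W$ if $c(T)\le|S|$ and $u_i(T)>\beta u_i(W)$ for all $i\in S$. If no pair does, then $W$ is \emph{$\beta$-unblocked}. Our task is to find a $\beta$-unblocked set of cost at most $\alpha n$.

For $x,y\ge0$ we write $\psi(x,y)=\min\{1,x/y\}$, where $\psi(0,y)=0$ for all $y$ and $\psi(x,0)=1$ for $x>0$. We abbreviate $Z\cup\{a\}$ and $Z\setminus\{a\}$ by $Z+a$ and $Z-a$.

\section{Related Work}\label{sec:related}

The entitlement relaxation was studied by Cheng et al.~\cite{CJMW} and by Jiang, Munagala, and Wang~\cite{JMW}. The latter achieved $\alpha=32$ for all monotone preferences. Song and Nguyen~\cite{SN} reduced this to $6.24$. For rankings of unit-cost candidates, where a voter cares only about her best winner, the factor $4.911$ is known~\cite{SNL}. Langevin et al.~\cite{LNNRV} give a tight bound for cost utilities with three voters.

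For rankings, Jiang et al.~\cite{JMW} also showed that no factor below $2$ is possible. Let the utilities grow by a factor of $\beta m+1$ from each position of a ranking to the next better one. Their instances then become additive instances with no $(\alpha,\beta)$-stable knapsack, for any given $\alpha<2$ and $\beta$. So Theorem~\ref{thm:upper} does not extend to all additive profiles.

Guarantees with $\alpha=1$ for items of different values rely on an additive error or an additament. They were obtained by Fain, Munagala, and Shah~\cite{FMS}, by Peters, Pierczy\'nski, and Skowron~\cite{PPS}, and by Munagala et al.~\cite{MSWW}. Skowron~\cite{Skowron} reached $\beta=1$ by extending the harmonic entropy method of Becker, Greger, and Peters~\cite{BGP}. We use the prices from his proof in Theorem~\ref{thm:four}, and nowhere else.

Several of our tools are standard. Certifying stability by personalized prices goes back to Lindahl equilibria; see~\cite{FGM,MSWW}. Local search with harmonic scores comes from the work on Proportional Approval Voting (PAV)~\cite{AEH,PS}. The sweep in Section~\ref{sec:sweep} resembles the Expanding Approvals Rule~\cite{AL} and the Greedy Cohesive Rule~\cite{PPS}. Theorem~\ref{thm:sp} combines a fractional stable outcome, similar to those in~\cite{CJMW,SN}, with knapsack-cover inequalities~\cite{CFLP} and systematic sampling~\cite{Madow}.

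\section{Computing Stable Knapsacks}

Profiles are common-value throughout, except in Section~\ref{sec:sp}. Our main result is the following.

\begin{theorem}\label{thm:upper}
For every $\eps\in(0,1]$, a $(1+\eps,177/\eps)$-stable knapsack exists. For rational $\eps$ it can be computed deterministically in time polynomial in the input size and $1/\eps$.
\end{theorem}

We certify stability by prices on the unselected items.

\begin{lemma}\label{lem:prices}
Let $\gamma>0$. If $\sum_{i\in V}\psi\big(u_i(a),\gamma u_i(W)\big)<c(a)$ for all $a\notin W$, then $W$ is $(\gamma+1)$-unblocked.
\end{lemma}
\begin{proof}
Suppose that $(S,T)$ blocks. Each $i\in S$ has $u_i(T\setminus W)>\gamma u_i(W)$. Hence $T\setminus W\neq\emptyset$ and $\sum_{a\in T\setminus W}\psi(u_i(a),\gamma u_i(W))\ge1$. Summing over $S$ gives $|S|<c(T\setminus W)\le c(T)$, a contradiction.
\end{proof}

It is natural to scan the items by decreasing value, buy each item that violates this condition, and let the supporters pay their prices. A voter pays at most $1$ for her first item. After that she pays on the order of $1/\gamma$ each time her utility doubles, and the number of doublings is unbounded. We overcome this in two steps. First, a cheap initial set gives each voter a \emph{floor} on her utility, which limits the doublings on average. Second, items of comparable value are decided together by local search.

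\subsection{Two Tools}\label{sec:sweep}

Fix an order of the items by non-increasing value. The \emph{sweep with parameter $\theta>0$} gives each voter one unit of mass and visits the items in this order. If the supporters of the current item $a$ have at least $\theta c(a)$ unfrozen mass in total, the sweep adds $a$ to a set $D$ and freezes exactly $\theta c(a)$ of their mass at $a$. Otherwise it skips $a$.

The sweep splits each voter $i$ into \emph{shares} $s=(i,d)$ of mass $\mu_s>0$. Here $d\in D$ is the item at which the mass was frozen, and $d=\bot$ if it was never frozen. We treat $\bot$ as coming after all items. The share $(i,d)$ \emph{guards} the following items:
\begin{itemize}
\item the item $d$, if $d\neq\bot$;
\item every item of $A_i\setminus D$ that comes before $d$.
\end{itemize}
The \emph{residual utility} of the share is $u_s(a)=u_i(a)/w(d)$ if $a$ comes after $d$, and $u_s(a)=0$ otherwise. Residual utilities lie in $[0,1]$.

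\begin{lemma}\label{lem:sweep}
The sweep has the following properties.
\begin{enumerate}[(i)]
\item $c(D)\le n/\theta$.
\item The shares that guard an item $a$ have total mass at most $\theta c(a)$. The inequality is strict if $a\notin D$.
\item Let $s=(i,d)$ with $d\ne\bot$, and let $D_{<d}$ be the set of items of $D$ before $d$. If $W\supseteq D\cup Z$, then $u_i(W)\ge u_i(D_{<d})+w(d)\,(1+u_s(Z))$.
\end{enumerate}
\end{lemma}
\begin{proof}
The frozen mass equals $\theta c(D)$, which gives (i). An item of $D$ is guarded exactly by the mass frozen at it. An item outside $D$ is guarded exactly by the mass that its supporters still had when it was skipped. This gives (ii). For (iii), count separately the items before $d$, the item $d$, and the items after $d$.
\end{proof}

The second tool is local search with a gap between the thresholds for adding and removing an item.

\begin{lemma}\label{lem:ls}
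Let $C\subseteq A$, and let $\Phi\colon2^C\to[0,K]$ satisfy $\Phi(\emptyset)=0$. Let $c'(a)\ge c_0>0$ for all $a\in C$, and let $\eta\in(0,1)$. In at most $2K/(\eta c_0)$ single-item changes one can find $Z\subseteq C$ with
\begin{align*}
\Phi(Z+a)-\Phi(Z)&<c'(a)&&\text{for all }a\in C\setminus Z,\\
\Phi(Z)-\Phi(Z-a)&\ge(1-\eta)c'(a)&&\text{for all }a\in Z.
\end{align*}
\end{lemma}
\begin{proof}
Start with $Z=\emptyset$, and add or remove any item that violates its inequality. Each step raises $\Phi(Z)-(1-\eta/2)c'(Z)$ by at least $\eta c_0/2$. This quantity starts at $0$ and never exceeds $K$.
\end{proof}

Let $h$ be the continuous function with $h(0)=0$ and slope $1/k$ on $[k-1,k]$ for each integer $k\ge1$. It interpolates the harmonic numbers and satisfies $h(z)\le z$.

\begin{lemma}\label{lem:h}
Let $u$ be additive with $u(a)\in[0,1]$ for each item $a$, and let $z=u(Z)$. Then
\[
h(z+u(a))-h(z)\ge\frac{u(a)}{z+2}\quad\text{for all }a,
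\qquad
\sum_{a\in Z}\big(h(z)-h(z-u(a))\big)\le2\min\{1,z\}.
\]
\end{lemma}
\begin{proof}
On $[z,z+1]$ the slope of $h$ is at least $1/(z+2)$. On $[\max\{0,z-1\},z]$ it is at most $1/\max\{1,\lfloor z\rfloor\}$. So the sum is at most $z/\max\{1,\lfloor z\rfloor\}\le\min\{z,2\}$.
\end{proof}

\subsection{The Algorithm}

Fix an integer $b\ge20$. We first construct the floors.

\begin{lemma}\label{lem:floor}
In polynomial time one can compute a set $W_0$ with $c(W_0)\le3n/b$ that contains all items of cost at most $n/(bm)$ and has the following property. With $f_i=u_i(W_0)$,
\begin{equation}\label{eq:floor}
\sum_{i\in V}\psi(u_i(a),f_i)\le9b\,c(a)\qquad\text{for all }a\notin W_0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $C_0$ be the set of items of cost at most $n/(bm)$, so that $c(C_0)\le n/b$. Run the sweep with $\theta=b$. It gives a set $D$ with $c(D)\le n/b$.

Apply Lemma~\ref{lem:ls} to $C=A\setminus C_0$ with $\Phi(Z)=\sum_s\mu_sh(u_s(Z))$, $c'=4bc$, and $\eta=1/2$. We may take $K=nm$ and $c_0=4n/m$, so there are at most $m^2$ steps. Sum the second inequality of Lemma~\ref{lem:ls} over the resulting set $Z$. By Lemma~\ref{lem:h} we get $2b\,c(Z)\le2n$. Hence $W_0=C_0\cup D\cup Z$ costs at most $3n/b$.

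Fix $a\notin W_0$. Write the sum in~\eqref{eq:floor} as a sum over the shares of the supporters of $a$, weighted by mass. The shares that guard $a$ contribute at most $b\,c(a)$. For every other such share $s=(i,d)$, the item $a$ comes after $d$. Lemmas~\ref{lem:sweep}(iii) and~\ref{lem:h} then give
\[
\frac{u_i(a)}{f_i}\le\frac{u_s(a)}{1+u_s(Z)}\le\frac{2u_s(a)}{2+u_s(Z)}\le2\big(h(u_s(Z+a))-h(u_s(Z))\big).
\]
So these shares contribute at most $2(\Phi(Z+a)-\Phi(Z))<8b\,c(a)$.
\end{proof}

Partition the remaining items into \emph{windows}
\[
C_j=\{a\in A\setminus W_0 : b^j\le w(a)<b^{j+1}\},\qquad j\in\mathbb Z .
\]
An item $a\in A_i$ is \emph{heavy} for voter $i$ if $w(a)\ge bf_i$. We start with $E=\emptyset$ and process the non-empty windows in order of decreasing $j$.

When window $j$ is reached, a voter $i$ is \emph{fresh} if $E\cap A_i=\emptyset$, and \emph{served} otherwise. Let $U_i^j=u_i(W_0\cup E)$ be her utility at that moment. For a served voter, $U_i^j\ge b^{j+1}$, which exceeds the value of every item of $C_j$. For $Z\subseteq C_j$ define
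\[
\varphi_i^j(Z)=
\begin{cases}
\frac12\,h(|Z\cap A_i|)+\frac12\,\mathbf 1[Z\text{ contains an item heavy for }i]&\text{if $i$ is fresh},\\[3pt]
\frac1b\,h\big(u_i(Z)/U_i^j\big)&\text{if $i$ is served}.
\end{cases}
\]
Apply Lemma~\ref{lem:ls} to $C_j$ with $\Phi=\sum_i\varphi_i^j$, $c'=c$, and $\eta=1/b$. Add the resulting set $Z_j$ to $E$. After the last window, output $W=W_0\cup E$.

\begin{lemma}\label{lem:unblocked}
The set $W$ is $(4b+1)$-unblocked.
\end{lemma}
\begin{proof}
Let $a\notin W$, say $a\in C_j$. By Lemmas~\ref{lem:prices} and~\ref{lem:ls}, it suffices to show that every supporter $i$ of $a$ satisfies
\[
g:=\varphi_i^j(Z_j+a)-\varphi_i^j(Z_j)\ \ge\ \psi\big(w(a),4b\,u_i(W)\big).
\]
If $i$ is served, Lemma~\ref{lem:h} gives
\[
g\ge\frac{w(a)}{b\,(u_i(Z_j)+2U_i^j)}\ge\frac{w(a)}{2b\,u_i(W)} .
\]
Suppose that $i$ is fresh, and let $k=|Z_j\cap A_i|$. If $k\ge1$, then $g\ge\frac1{2(k+1)}\ge\frac1{4k}$. Since $u_i(W)\ge kb^j$ and $w(a)<b^{j+1}$, the required bound is at most $\frac1{4k}$. If $k=0$ and $a$ is heavy for $i$, then $g=1$. If $k=0$ and $a$ is not heavy, then $g=1/2$ and $w(a)<bf_i\le b\,u_i(W)$.
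\end{proof}

To bound the cost we define the \emph{payment} of voter $i$ and her \emph{gain over the floor}:
\[
y_i=\sum_j\sum_{a\in Z_j}\big(\varphi_i^j(Z_j)-\varphi_i^j(Z_j-a)\big),
\qquad
\rho_i=\sum_{a\in E}\psi(u_i(a),f_i).
\]
From now on $E$ is the final set. By~\eqref{eq:floor}, the average gain is of order $b$ when $c(E)$ is of order $n$. The next lemma therefore needs, and provides, a factor $1/b^2$.

\begin{lemma}\label{lem:pay}
Every voter $i$ satisfies $y_i\le1+2/b+2\rho_i/b^2$.
\end{lemma}
\begin{proof}
If $E\cap A_i=\emptyset$, then $y_i=0$. Otherwise let $j_0$ be the largest index with $Z_{j_0}\cap A_i\ne\emptyset$. The voter pays nothing in earlier windows. In window $j_0$, with $k=|Z_{j_0}\cap A_i|$, the harmonic term contributes $k\cdot\frac1{2k}=\frac12$. The indicator term contributes at most $\frac12$, and it contributes $0$ if no item of $Z_{j_0}$ is heavy for her. In each window $j<j_0$ she is served, so by Lemma~\ref{lem:h} she pays at most
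\begin{equation}\label{eq:later}
\frac2b\min\{1,\,u_i(Z_j)/U_i^j\}.
\end{equation}

\emph{Case 1: some item of $Z_{j_0}$ is heavy for $i$.} Then $U_i^j\ge\max\{bf_i,b^{j_0}\}$ for all $j<j_0$. Window $j_0-1$ contributes at most $2/b$. An item $a$ of a window $j\le j_0-2$ has $w(a)<b^{j_0-1}$, and so
\[
u_i(a)/U_i^j\le\psi(u_i(a),f_i)/b .
\]
By~\eqref{eq:later}, these windows contribute at most $2\rho_i/b^2$ in total. This proves the claim in this case.

\emph{Case 2: no item of $Z_{j_0}$ is heavy for $i$.} Let $U$ be her utility right after window $j_0$. It is at least $f_i$, and at least the value of every item in a later window. Hence $u_i(W)/U\le1+\rho_i$. Since $\min\{1,z\}\le\log_2(1+z)$ for $z\ge0$, the bounds~\eqref{eq:later} telescope:
\[
y_i\le\frac12+\frac2b\log_2\frac{u_i(W)}U\le\frac12+\frac2b\log_2(1+\rho_i).
\]
Finally,
\[
\log_2(1+\rho_i)\le\log_2b+\log_2(1+\rho_i/b)\le b/4+1+\rho_i/b,
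\]
because $b\ge16$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By Lemma~\ref{lem:ls} we have $(1-1/b)\,c(E)\le\sum_iy_i$. By~\eqref{eq:floor} we have $\sum_i\rho_i\le9b\,c(E)$. Lemma~\ref{lem:pay} thus gives
\[
\Big(1-\frac1b\Big)c(E)\le\Big(1+\frac2b\Big)n+\frac{18}b\,c(E),
\qquad\text{that is,}\qquad
c(E)\le\Big(1+\frac{21}{b-19}\Big)n .
\]
Together with $c(W_0)\le3n/b$, this yields $c(W)\le(1+24/(b-19))\,n$. Choose $b=19+\lceil24/\eps\rceil$. Then $c(W)\le(1+\eps)n$ and $4b+1\le81+96/\eps\le177/\eps$. Lemma~\ref{lem:unblocked} gives stability.

There are at most $m$ non-empty windows. In each of them we may take $K=nm$ and $c_0=n/(bm)$, so the local search makes at most $2b^2m^2$ steps. All numbers involved are rational and have polynomial length.
\end{proof}

\subsection{A Matching Lower Bound}

We now show that the dependence on $\eps$ cannot be improved.

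\begin{theorem}\label{thm:lower}
For every integer $\beta\ge1$ there are voters, items, and a common-value profile for which every $\beta$-unblocked set costs at least $\big(1+\frac1{896\beta}\big)n$. Consequently, for every $\alpha<1+\frac1{896\beta}$ some instance has no $(\alpha,\beta)$-stable knapsack.
\end{theorem}

In the construction, each \emph{host} voter can almost afford certain items on her own. Voters who live on trees approve many of these items and can cover the deficit. Buying enough of the items to prevent this wastes a $\Theta(1/\beta)$ fraction of the budget. Such purchases also make some other items unnecessary, so the rest of the construction ensures that the saved money cannot be kept.

\begin{proof}
Set
\[
G=2\beta,\quad k=16\beta,\quad\Delta=24\beta^3,\quad M=\Delta^k,\quad
\delta=\frac1{2\beta},\quad\tau=\frac{\beta M}8,\quad p=\beta+1 .
\]

\emph{Voters.} Take $G$ complete $\Delta$-ary trees with levels $1,\dots,k$, the root being on level $1$. A node $v$ on level $\ell$ has \emph{size} $\mu_v=\Delta^{k+1-\ell}$. The sizes on each level of a tree add up to $M$, and every size is at least $\Delta$. Each node $v$ has three groups $X_v,Y_v,Z_v$ of $\mu_v$ voters each. The number of these tree voters is $n'=3GkM=96\beta^2M$.

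In addition there is a set $H$ of $16\beta^2M$ hosts, so $n=112\beta^2M$. In each tree, split $H$ evenly among the leaves, and let $H_v$ be the set of hosts at the leaves below $v$ (including $v$). Then $|H_v|=16\beta^2\mu_v$.

\emph{Items.} In the following table, $j$ ranges over the hosts, $g$ over the trees, and $v$ over the nodes of all trees.
\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
Item & Supporters & Cost & Value\\
\midrule
$O_j$ & $j$ & $1$ & $1$\\
$P_{g,j}$ & $j$, and $X_v$ for all $v$ in tree $g$ with $j\in H_v$ & $1+\delta$ & $p$\\
$R$ & $H$, and $Z_v$ for all $v$ & $|H|+\tau$ & $p\Delta$\\
$L_v$ & $X_v\cup Y_v\cup Z_v$ & $3\mu_v$ & $2\beta p\mu_v$\\
$Q_v$ & $Y_v$, and all voters of proper descendants of $v$ & no.\ of supporters & $p\mu_v$\\
\bottomrule
\end{tabular}
\end{center}

Let $W$ be $\beta$-unblocked. We show that $c(W)\ge n+\tau$. This suffices because $\tau/n=1/(896\beta)$.

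Call a node \emph{open} if $W$ contains no item $Q_{v'}$ of a proper ancestor $v'$. An open node $v$ is \emph{capped} if $Q_v\in W$, and \emph{dropped} if $L_v\notin W$. For a node $v$ of tree $g$, let $N_v$ be the number of items $P_{g,j}\in W$ with $j\in H_v$. Let $N$ be the total number of $P$-items in $W$.

\smallskip
\emph{Step 1: every dropped node $v$ is capped and has $N_v\ge2\mu_v$.}
The voters of $Y_v$ and $Z_v$ have utility at most $p\mu_v$, and those of $X_v$ have utility $pN_v$. If $N_v<2\mu_v$, then $L_v$ and its supporters block $W$. So $N_v\ge2\mu_v$.

Suppose that $Q_v\notin W$. Then the voters of $Y_v$ have utility $0$. Consider a voter of a proper descendant of $v$. In units of $p\mu_v/\Delta$, she gets at most $2\beta$ from her $L$-item, at most $2$ from $Q$-items, at most $16\beta^2$ from $P$-items, and at most $1$ from $R$. Her utility is therefore at most $21\beta^2p\mu_v/\Delta<p\mu_v/\beta$. So $Q_v$ and its supporters block $W$, a contradiction.

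\smallskip
\emph{Step 2: the cost of the $L$-items and $Q$-items.}
Let $x$ and $y$ be the total sizes of the capped and of the dropped nodes. By Step~1, $y\le x$. Each node that is not open has exactly one capped ancestor. Charge one unit of the cost of that ancestor's $Q$-item to each voter of the node. This leaves $\mu_v$ for each capped node $v$. Each open node that is not dropped contributes a further $3\mu_v$, one unit for each of its voters. Hence the $L$-items and $Q$-items in $W$ cost at least
\begin{equation}\label{eq:tree}
n'+x-3y .
\end{equation}

\emph{Step 3: the case $R\in W$.}
No capped node is a proper ancestor of another one. Thus distinct dropped nodes count disjoint sets of $P$-items, and Step~1 gives $N\ge2y$. By~\eqref{eq:tree},
\[
c(W)\ge(n'+x-3y)+(|H|+\tau)+2y\ge n+\tau .
\]

\emph{Step 4: the case $R\notin W$.}
Every host has utility at most $1+Gp<p\Delta/\beta$. For a dropped node $v$, the voters of $Z_v$ have utility $0$. If $y\ge\tau$, then these voters and the hosts block $W$ with $R$. So $y<\tau$.

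Every host $j$ approves some item of $W$, since otherwise she blocks with $O_j$. Hence the $O$-items and $P$-items in $W$ cost at least $|H|+\delta N$. Together with~\eqref{eq:tree} we obtain $c(W)\ge n+\delta N+x-3\tau$.

Assume for contradiction that $c(W)<n+\tau$. Then $\delta N+x<4\tau=\beta M/2$, and in particular $N<|H|/16$. Let $N^g$ and $x^g$ be the contributions of tree $g$ to $N$ and $x$. By averaging, some tree $g$ has $\delta N^g+x^g<M/4$. For this tree,
\[
N^g<\frac{|H|}{32\beta}\qquad\text{and}\qquad x^g<\frac M4 .
\]
Let $H'$ be the set of hosts who approve no $P$-item of $W$, so that $|H\setminus H'|<|H|/16$. Call a node $v$ of tree $g$ \emph{good} if
\[
v\text{ is open},\qquad|H'\cap H_v|\ge\frac{|H_v|}2,\qquad N_v\le\frac{|H_v|}{4\beta}.
\]
On each level, the three conditions fail for at most a fraction $1/4$, $1/8$, and $1/8$ of the nodes, respectively. So the good nodes have total size at least $kM/2=8\beta M=\delta|H|$.

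Let $T=\{P_{g,j}:j\in H'\}$. Let $S$ consist of $H'$ and the groups $X_v$ of the good nodes. Then $c(T)=(1+\delta)|H'|\le|H'|+\delta|H|\le|S|$. A host in $H'$ has utility at most $1$ in $W$ and utility $\beta+1$ in $T$. For a good node $v$, a voter of $X_v$ has utility at least $p|H_v|/2$ in $T$. Her utility in $W$ is at most
\[
2\beta p\mu_v+pN_v\le\frac{p|H_v|}{8\beta}+\frac{p|H_v|}{4\beta}<\frac1\beta\cdot\frac{p|H_v|}2 .
\]
Thus $(S,T)$ blocks $W$, a contradiction.
\end{proof}

\subsection{Small Utility Factors}

The constant in Theorem~\ref{thm:upper} is large. For small $\beta$ we do better by applying Skowron's rule to the shares produced by the sweep. The item at which a share is frozen is worth at least as much as any additament that the share could need, and this item is really funded.

We use the following fact, which is established in \cite[Lemma~2 and the proof of Theorem~1]{Skowron}. Suppose that $n'$ voters have additive utilities with item values in $[0,1]$, none of them identically zero, and let $B'>0$. Then there are a set $Z$ with $c(Z)\le B'$, numbers $r_i\ge1/(1+u_i(Z))$, and additive prices $\pi_i\ge0$ such that
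\[
\sum_i\pi_i(a)\le\frac{n'}{B'}\,c(a)\quad\text{for all }a,
\qquad
\pi_i(T)\ge1+r_i\big(u_i(T)-u_i(Z)-1\big)\quad\text{for all }i\text{ and }T.
\]

\begin{lemma}\label{lem:sko}
Consider finitely many shares of total mass at most $n$, with additive utilities $u_s$ whose item values lie in $[0,1]$. For every $\kappa>0$ there is a set $Z$ with $c(Z)\le\kappa n$ and the following property. For all $T$ and all $\beta\ge1$, the shares with $u_s(T)\ge\beta(1+u_s(Z))$ have total mass at most $c(T)/(\kappa\beta)$.
\end{lemma}
\begin{proof}
Discard the shares whose utility is identically zero. If none remain, take $Z=\emptyset$. Suppose first that the masses are rational with common denominator $q$. Replace each share $s$ by $q\mu_s$ voters, and apply the fact above with $B'=\kappa n'/q\le\kappa n$. A voter with $u_i(T)\ge\beta(1+u_i(Z))$ has
\[
\pi_i(T)\ge1+r_i(\beta-1)(1+u_i(Z))\ge\beta .
\]
The prices of $T$ add up to at most $q\,c(T)/\kappa$, and the bound follows. Real masses can be approximated from below by rational ones. Since there are finitely many sets $Z$, one of them works along a subsequence, and hence in the limit.
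\end{proof}

\begin{theorem}\label{thm:four}
For every $\beta\ge1$, every common-value instance has a $\big((1+\beta^{-1/2})^2,\beta\big)$-stable knapsack. In particular, a $(4,1)$-stable knapsack always exists.
\end{theorem}
\begin{proof}
Run the sweep with $\theta=1/(1+\beta^{-1/2})$. Apply Lemma~\ref{lem:sko} to the shares and their residual utilities, with $\kappa=1/(\beta(1-\theta))$. The set $W=D\cup Z$ costs at most $(1/\theta+\kappa)n=(1+\beta^{-1/2})^2n$.

Suppose that $(S,T)$ $\beta$-blocks $W$. Consider a share $s=(i,d)$ with $i\in S$ that guards no item of $T$. Since $T$ contains an item of $A_i\setminus D$, we have $d\ne\bot$. Moreover, $d\notin T$, and all items of $T\cap A_i$ before $d$ belong to $D$. Hence $u_i(T)\le u_i(D_{<d})+w(d)\,u_s(T)$. Combining this with $u_i(T)>\beta u_i(W)$ and Lemma~\ref{lem:sweep}(iii) gives $u_s(T)>\beta(1+u_s(Z))$.

By Lemma~\ref{lem:sko}, such shares have total mass at most $(1-\theta)c(T)$. By Lemma~\ref{lem:sweep}(ii), and because $T\not\subseteq D$, the shares that guard an item of $T$ have total mass less than $\theta c(T)$. Thus $|S|<c(T)$, a contradiction.
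\end{proof}

Let $\alpha^*(\beta)$ be the infimum of all $\alpha$ such that every common-value instance has an $(\alpha,\beta)$-stable knapsack.

\begin{corollary}
For every $\beta\ge1$,
\[
1+\frac1{1792\,\beta}\ \le\ \alpha^*(\beta)\ \le\ 1+\frac{177}\beta .
\]
\end{corollary}
\begin{proof}
For the lower bound, apply Theorem~\ref{thm:lower} to $\lceil\beta\rceil\le2\beta$. For $\beta\ge177$ the upper bound is Theorem~\ref{thm:upper}. For smaller $\beta$ it follows from Theorem~\ref{thm:four}, since $(1+\beta^{-1/2})^2=1+(2\sqrt\beta+1)/\beta$.
\end{proof}

\subsection{Stable Knapsack under Single-Peaked Preferences}\label{sec:sp}

We now drop the assumption of common values. An additive profile is \emph{single-peaked} if the items can be ordered along an axis so that each set $\{a:u_i(a)>t\}$ is an interval. The fair knapsack remains NP-hard on this domain~\cite{FSTW}. Stability, however, can be guaranteed with small constants.

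\begin{theorem}\label{thm:sp}
For every $\beta\ge1$, every single-peaked instance has a $(1+1/\beta,\beta)$-stable knapsack. In particular, a $(2,1)$-stable knapsack always exists.
\end{theorem}
\begin{proof}
Let $\alpha=1+1/\beta$. We use Scarf's lemma in the form given by Aharoni and Fleiner~\cite{AF}. Suppose that each vertex of a hypergraph strictly orders the edges that contain it. Then there is a fractional matching $y$ such that every edge $e$ has a vertex at which the edges weakly preferred to $e$ have total weight $1$.

Take the voters as vertices. Create one edge with vertex set $S$ for each pair $(S,T)$ with $S\neq\emptyset$ and $c(T)\le|S|$. Voter $i$ orders her edges by $u_i(T)$ and breaks ties arbitrarily. Because of the edges $(\{i\},\emptyset)$, the edges at each voter have total weight exactly $1$. Let $\tau_i$ be the least value of $u_i(T)$ over the edges of positive weight at $i$. Every edge $(S,T)$ has a voter $i\in S$ with $u_i(T)\le\tau_i$. It therefore suffices to find a set $W$ with $c(W)\le\alpha n$ and $u_i(W)\ge\tau_i/\beta$ for all $i$.

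Let $x_a$ be the total weight of the edges $(S,T)$ with $a\in T$. Then
\[
\sum_ac(a)x_a\le\sum_{(S,T)}y_{(S,T)}|S|=n .
\]
Let $K=\{a:\alpha x_a\ge1\}$. Represent the other items by consecutive half-open intervals of lengths $\alpha x_a$, in the order of the axis. For $\xi\in[0,1)$, let $W_\xi$ consist of $K$ and the items whose intervals meet $\xi+\mathbb Z$. For uniformly random $\xi$ the expected cost of $W_\xi$ is at most $\alpha n$. Fix a $\xi$ with $c(W_\xi)\le\alpha n$.

Consider a voter $i$ and let $r=\tau_i-u_i(K)$. If $r\le0$, we are done. Otherwise, every edge $(S,T)$ of positive weight at $i$ has $\sum_{a\in T\setminus K}\min\{u_i(a),r\}\ge r$. Averaging over these edges gives
\[
\sum_{a\notin K}x_a\min\{u_i(a),r\}\ge r .
\]
For each $t$, the items of $I_t=\{a\notin K:u_i(a)>t\}$ have consecutive intervals, each of length less than $1$. So $W_\xi$ contains at least $\alpha\sum_{a\in I_t}x_a-1$ of them. Integrating over $t\in[0,r]$ yields $u_i(W_\xi\setminus K)\ge(\alpha-1)r=r/\beta$. Hence $u_i(W_\xi)\ge u_i(K)+r/\beta\ge\tau_i/\beta$.
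\end{proof}

\section{Conclusion}

For approval ballots with item values, we have determined the order of the optimal trade-off between the two multiplicative relaxations of the core. Giving up an $\eps$ fraction of each coalition's entitlement forces a utility factor of order $1/\eps$, and this order is attained in polynomial time. The guarantee refers only to items that are funded.

Several questions remain open. We have not determined $\alpha^*(1)$, which we only show to lie strictly above $1$ and at most $4$. Theorems~\ref{thm:four} and~\ref{thm:sp} are existence results, and we give no efficient algorithms for them. Finally, all our upper bounds for common-value profiles apply to cost utilities, but the lower bound uses values that differ from the costs. A better trade-off may hold in that special case.

\end{document}
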